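# Interlacing of spectral minimal partitions of metric graphs without the Betti number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann and Kennedy proved two interlacing inequalities between the Dirichlet and Neumann minimal partition energies of a metric graph. Their index shifts are $\beta-1$ and $\beta+n_1-1$, where $\beta$ is the Betti number and $n_1$ is the number of leaves. We show that the first shift is optimal for every graph, and we improve the second. In particular, $\beta$ can be replaced by the maximum number of disjoint cycles. This holds even for rigid partitions, which settles a question of Hofmann and Kennedy. On 4-edge-connected graphs no shift is needed: $\mathcal L^N_k\le\mathcal L^D_k$ for all $k\ge2$. On 3-edge-connected graphs the necessary shift is unbounded.

## 1. Introduction

### Setting

Let $\Gamma=(V,E)$ be a finite connected graph with at least one edge. Loops and multiple edges are allowed. Vertices of degree two are suppressed, a cycle being one vertex with a loop. Assigning positive lengths to the edges gives a metric graph $G$. A *subgraph* of $G$ means a subgraph of some subdivision, and $|H|$ is the total length of $H$. A *trail* is a walk that repeats no edge.

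Following [KKLM, HK], a *cluster* is a connected metric graph obtained from a subgraph of $G$ by cutting through some vertices, possibly none. A *$k$-partition* is a family of $k$ edge-disjoint clusters $G_1,\dots,G_k$.

Let $0=\mu_1(H)\le\mu_2(H)\le\cdots$ be the eigenvalues of the Laplacian on $H$ with standard (continuity–Kirchhoff) conditions. For a cluster $H$, let $\lambda_1(H)$ be the first eigenvalue with Dirichlet conditions at the points where $G$ was cut, and standard conditions elsewhere. Put
$$
\mathcal L^N_k=\inf\max_i\mu_2(G_i),\qquad \mathcal L^D_k=\inf\max_i\lambda_1(G_i),
$$
with infima over all $k$-partitions. Both sequences are nondecreasing. Requiring the clusters to cover $G$ does not change them [HK, Corollary 3.3]. We use $\mathcal L^D_k$ only for $k\ge2$.

A partition covering $G$ is *rigid* if cuts are made only at points shared by different clusters. Restricting the first infimum to rigid partitions gives $\mathcal L^{N,r}_k\ge\mathcal L^N_k$.

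### Previous results

Let $\beta=|E|-|V|+1$, and let $n_1$ be the number of leaves. Hofmann and Kennedy [HK, Theorems 1.1 and 1.2] proved
$$
\mathcal L^D_{k+1-\beta}\le\mathcal L^N_k\qquad(k\ge\max\{\beta,1\}),\tag{1}
$$
$$
\mathcal L^N_{k+1-\beta-n_1}\le\mathcal L^D_k\qquad(k\ge\beta+n_1).\tag{2}
$$
They showed that (1) is sharp for some families, including stars and windmills. For rigid partitions they obtained (2) only for sufficiently large $k$, and left the general case open [HK, Appendix A].

Bounds in terms of total length are given in [HKMP]. Baptista and Hofmann [BH] proved $\mathcal L^N_k=\mu_{k+1}$ for trees under genericity and equipartition hypotheses. To my knowledge, (1) and (2) are still the best general interlacing inequalities.

### New results

Let $\nu$ be the maximum number of pairwise vertex-disjoint cycles of $\Gamma$, and $o$ the number of vertices of odd degree. Call $X\subseteq V$ an *obstruction* if the induced graph $\Gamma[X]$ is connected and all of the following hold:

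- (O1) $X$ contains a leaf of $\Gamma$, or $\Gamma[X]$ contains a cycle.
- (O2) $X$ contains a vertex of odd degree in $\Gamma$.
- (O3) $X$ contains a nonempty set $Y\ne V$ joined to $V\setminus Y$ by at most three edges.

Let $b$ be the maximum number of pairwise disjoint obstructions.

**Theorem A.** *Put $s=\min\{\nu+n_1-1,\ b,\ o/2\}$. For all edge lengths and all $k\ge\max\{2,s+1\}$,*
$$
\mathcal L^N_{k-s}\le\mathcal L^D_k.\tag{3}
$$
*More precisely, the following hold whenever $k\ge2$ and the index on the left is positive:*

- (a) $\mathcal L^{N,r}_{k+1-\nu-n_1}\le\mathcal L^D_k$, *and this remains true with any larger integer in place of $\nu$;*
- (b) $\mathcal L^N_{k-b}\le\mathcal L^D_k$;
- (c) $\mathcal L^N_{k-o/2}\le\mu_k(G)\le\mathcal L^D_k$ *if $o>0$.*

Since $o=0$ implies $b=0$, parts (a)–(c) give (3). Part (a) also settles the rigid case of (2).

To compare (3) with (2), note that $\nu\le\beta$, with equality only if the cycles of $\Gamma$ are pairwise disjoint. Also
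$$2(\beta+n_1-1)=\sum_v|\deg v-2|\ge o,$$
with equality only if all degrees are at most three. So (3) always implies (2), and its shift is strictly smaller unless $\Gamma$ has both of these properties.

**Corollary B.** *If $\Gamma$ is 4-edge-connected, or has no leaf and no two disjoint cycles, then $\mathcal L^N_k\le\mathcal L^D_k$ for all edge lengths and all $k\ge2$.*

This covers all wheels, all complete graphs $K_n$ with $n\ge3$, and all $K_{m,n}$ with $m,n\ge2$. For $K_n$ the shift in (2) is $n(n-3)/2$. Theorem A also gives shift zero for Eulerian graphs, but that case already follows from the length bounds of [HKMP].

Part (b) rests on the following eigenvalue inequality, which is an equality for equilateral stars.

**Theorem C.** *Let $H$ be a connected compact metric graph with Dirichlet conditions on a nonempty set $D$ of degree-one vertices. Suppose that every vertex outside $D$ of degree other than two is joined to $D$ by four edge-disjoint paths. If $\ell$ is the greatest length of a trail with both ends in $D$, then $\lambda_1(H)\ge\pi^2/\ell^2$.*

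Finally, let $s^*(\Gamma)$ be the least integer $s$ for which (3) holds for all edge lengths and all $k\ge\max\{2,s+1\}$.

**Theorem D (optimality).**

- (a) *Every $\Gamma$ has edge lengths and an index $k\ge\max\{\beta,1\}$ with $\mathcal L^N_k<\mathcal L^D_{k+2-\beta}$. Thus the shift in (1) cannot be improved for any graph.*
- (b) *Always $s^*\ge0$, so Corollary B is optimal for every graph it covers.*
- (c) *Every tree has $s^*=o/2$. For every triple $(\beta,\nu,n_1)$ that occurs, some graph with these parameters has $s^*=\nu+n_1-1$.*
- (d) *$s^*$ is unbounded on 3-edge-connected cubic graphs.*

I do not determine $s^*(\Gamma)$ for every graph.

## 2. Preliminaries

We use three standard facts.

- (S1) By the min–max principle, $\mu_k(G)\le\mathcal L^D_k$, and cutting through vertices does not increase any $\mu_k$.
- (S2) A connected $H$ satisfies $\mu_2(H)\ge\pi^2/|H|^2$. If it has a Dirichlet vertex, then $\lambda_1(H)\ge\pi^2/(4|H|^2)$ [Ni].
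- (S3) A trail of length $\ell$ can be cut open to an interval. It therefore contains $\lfloor\ell\sqrt\lambda/\pi\rfloor$ edge-disjoint clusters with $\mu_2=\lambda$.

**Lemma 1.** *Let $k\ge2$ and $\lambda>\mathcal L^D_k$. There is a finite set $Z$ of interior points of edges that divides $G$ into $k$ connected subgraphs, called cells, such that:*

- *each point of $Z$ lies in two different cells;*
- *each cell $H$ satisfies $\lambda_1(H)<\lambda$, with Dirichlet conditions on $H\cap Z$.*

*Proof.* Take a $k$-partition whose clusters have $\lambda_1<\lambda$, with nonnegative first eigenfunctions $u_1,\dots,u_k$. Extended by zero, these belong to $H^1(G)$, and $u_iu_j=0$ for $i\ne j$. For small $\varepsilon>0$, the function $(u_i-\varepsilon)_+$ has Rayleigh quotient below $\lambda$. So does its restriction to some component $K_i$ of its support. The $K_i$ are pairwise disjoint connected subgraphs.

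Subdivide $G$ so that each $K_i$ is a union of edges. Start with the vertex sets of the $K_i$ as classes, and repeatedly add an unassigned vertex to the class of one of its neighbours. Let $Z$ consist of the midpoints of the edges joining different classes. The $i$-th cell contains $K_i$, which supplies the required test function. ∎

We call the points of $H\cap Z$ the *ports* of $H$. They have degree one in $H$. As in [HK], a cell is *malign* if it contains a leaf of $G$ or a cycle, and *benign* otherwise. A benign cell is a tree whose leaves are all ports.

**Lemma 2.** *Let $H$ be a cell.*

- (a) *If $H$ is benign, then $\mu_2(H)\le\lambda_1(H)$.*
- (b) *If every vertex other than the ports has even degree, then $H$ contains a trail of length at least $\pi/\sqrt{\lambda_1(H)}$.*

Part (a) is known; see [Ro, BBW]. The following proof uses uniform covers, in the spirit of [MP].

*Proof.* Suppose a family of port-to-port trails, each of length at most $\ell$, covers every edge the same positive number of times. Summing the Dirichlet Poincaré inequalities on these trails gives $\lambda_1(H)\ge\pi^2/\ell^2$.

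In (b), identify all ports. An Euler tour of the resulting graph splits into such a family.

In (a), embed the tree in the plane. The paths between cyclically consecutive leaves cover every edge twice, so some path $P$ has $\pi^2/|P|^2\le\lambda_1(H)$. Extend the first two Neumann eigenfunctions of $P$ by constants on the subtrees hanging from $P$. Min–max gives $\mu_2(H)\le\pi^2/|P|^2$. ∎

## 3. Proof of Theorem A(a)

Fix $k\ge2$, $\lambda>\mathcal L^D_k$, and cells as in Lemma 1.

### Splitting a cell

Let $u$ be the first eigenfunction of a cell $H$, positive away from the ports. For a subgraph $A\subseteq H$ put
$$
q(A)=\int_A\bigl(\lambda_1(H)u^2-u'^2\bigr),
$$
so that $q(H)=0$. We say that $H$ *splits* between distinct ports $p,p'$ if it is the union of two edge-disjoint connected subgraphs $A\ni p$ and $A'\ni p'$ of positive length with $q(A)=q(A')=0$. We call $A$ and $A'$ *halves*.

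**Lemma 3.** *Suppose $H$ contains no leaf of $G$. Then there is a core $K\subset H$, which contains no port and is either a point or a connected bridgeless subgraph, with the following properties. Call the closures of the components of $H\setminus K$ branches.*

1. *Each branch is attached to $K$ by one bridge and contains a port.*
2. *If $K$ is a point, there are at least two branches.*
3. *$H$ splits between any two ports in different branches.*

*Proof.* The function $u$ is strictly concave on each edge. Subdivide so that it is strictly monotone on each edge, and orient each bridge in the direction of increasing $u$. The components left after deleting all bridges are the nodes of an oriented tree. Let $K$ be a sink of this tree. A port is a node by itself and is not a sink.

Let a branch $B$ meet $K$ at $x_B$. The derivative $\partial_Bu(x_B)$ into $B$ is nonpositive. Integration by parts gives
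$$
q(B)=u(x_B)\,\partial_Bu(x_B)\le0.\tag{4}
$$
If $B$ had no port, integrating the eigenvalue equation would give $\partial_Bu(x_B)=\lambda_1(H)\int_Bu>0$. This proves 1. Property 2 holds because a point that is not a port has degree at least two.

For 3, fix different branches $B,B'$. We construct an edge version of the $st$-numbering of [LEC]. The *items* are the branches and the edges of $K$. Each edge will be oriented, and so will have a tail and a head. We give $B$ only a head, $x_B$, and $B'$ only a tail, $x_{B'}$. Every other branch has its attachment point as both tail and head. We claim that the items can be listed, with $B$ first and $B'$ last, so that:

> (P) The tail of each item lies on an earlier item, and the head of each item lies on a later item.

Start with $B$, the edges of a path in $K$ from $x_B$ to $x_{B'}$, and $B'$. In any list satisfying (P), each vertex of $K$ that occurs lies on at least two items.

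Suppose some edge of $K$ is unlisted. Since $K$ is connected and bridgeless, there is a path or cycle of unlisted edges whose ends $y,y'$ already occur and whose inner vertices do not. Name the ends so that $y$ first occurs no later than $y'$. Insert these edges, oriented from $y$ to $y'$, immediately after the first item containing $y$. Since $y'$ lay on at least two items, it lies on a later one, so (P) is preserved.

When all edges of $K$ are listed, insert each remaining branch immediately after the first item containing its attachment point. This also preserves (P), and the claim follows.

Now grow a set $A$, starting from $B$ and following the list until only $B'$ remains. Add each edge continuously from tail to head, and each branch all at once. By (P), both $A$ and the closure $A'$ of its complement stay connected.

By (4), $q(A)$ starts at $q(B)\le0$ and ends at $-q(B')\ge0$. It is continuous apart from finitely many downward jumps. Hence it vanishes at some stage, and then $q(A')=0$ too. ∎

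### Chains

A *chain* is a sequence $C_0,p_1,C_1,\dots,p_j,C_j$, with $j\ge1$, such that:

- $p_i$ is a common port of the two different cells $C_{i-1}$ and $C_i$;
- the cells are distinct, except that $C_0=C_j$ is allowed;
- $C_i$ splits between $p_i$ and $p_{i+1}$ for $0<i<j$;
- if $C_0=C_j$, this cell splits between $p_j$ and $p_1$.

Perform these splittings, and call the halves and all unsplit cells *tiles*. If no chain is used, the tiles are just the cells. The two tiles meeting at $p_i$ form a *pair*. Thus the cells of the chain are divided into $j$ pairs, and the two halves of a cell belong to different pairs. We will use the following observation.

> (T) If a connected subgraph $Y$ is a union of at least two tiles and does not contain both halves of any cell, then $\mu_2(Y)<\lambda$.

Indeed, the tiles of $Y$ meet only at ports. Restrict the eigenfunction of a cell to its tile and extend by zero. This gives a function in $H^1(Y)$ with Rayleigh quotient below $\lambda$, because $q$ vanishes on the tile. Two such functions prove (T) by min–max.

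### Counting malign cells

Put $n=\nu+n_1$. In each malign cell choose a *witness*: a leaf of $G$ if possible, and otherwise a cycle. Witnesses contain no ports, so they are pairwise disjoint. Hence there are at most $n$ malign cells.

**Lemma 4.** *If there are exactly $n$ malign cells, then there is a chain whose end cells are malign and whose other cells are benign.*

*Proof.* Exactly $\nu$ witnesses are cycles. Let $F$ be the union of the benign cells, and let $C$ be a malign cell, which exists since $n\ge1$. The maximality of $\nu$ gives:

- (i) $F$ is a forest.
- (ii) If $C$ contains a leaf of $G$, then $C\cup F$ contains no cycle.
- (iii) $C\cup F$ does not contain two disjoint cycles.

The core of each benign cell is a point. Define a *link* to be either a port shared by two malign cells, or a nontrivial path in $F$ that joins ports of malign cells and passes through the core of each cell it crosses.

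Every port of $C$ is an end of a link. To find one, on entering a benign cell go to its core and continue to a port in another branch. This walk never backtracks, so by (i) it is a path and eventually reaches a malign cell. Again by (i), a link crosses each benign cell at most once.

If a link joins $C$ to another malign cell, Lemma 3 gives the chain. Assume therefore that every link from $C$ returns to $C$. Such a link has positive length and closes up to a cycle in $C\cup F$. By (ii), $C$ contains no leaf of $G$, so it has a core $K$. It now suffices to find a link whose ends lie in different branches of $C$.

Suppose there is none. A link with both ends in a branch $B$ closes up to a cycle through $B\setminus K$. This cycle is disjoint from $K$, so (iii) forces $K$ to be a point.

Take two branches $B,B'$, a link $P$ with ends in $B$, and a link $P'$ with ends in $B'$. By (iii), $P$ and $P'$ meet. They then cross a common benign cell, and both pass through its core $z$.

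Choose one of the two parts of $P$ issuing from $z$. At least one of the two parts of $P'$ leaves $z$ along a different edge. By (i), the union of these two parts is a path. It is a link from $B$ to $B'$, a contradiction. ∎

### Completing the partition

Let $1\le k'\le k+1-n$. We construct a rigid $k'$-partition whose clusters have $\mu_2<\lambda$.

If there are at least $k'$ benign cells, choose $k'$ of them as *seeds*.

Otherwise $k'=k+1-n$ and there are exactly $n$ malign cells. Take the chain of Lemma 4. It uses $j-1$ benign cells and produces $j$ pairs. Take these pairs and the unused benign cells as seeds. Their number is
$$j+(k-n)-(j-1)=k'.$$

In either case, what remains of $G$ consists of whole cells. Enlarge the seeds by attaching these cells, one at a time, to a group they touch. This produces $k'$ edge-disjoint connected subgraphs covering $G$. We make no further cuts, so the partition is rigid.

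Each cluster is either a single benign cell or satisfies the hypothesis of (T). By Lemma 2(a) and (T), $\mathcal L^{N,r}_{k'}<\lambda$. Letting $\lambda\downarrow\mathcal L^D_k$ proves Theorem A(a). ∎

## 4. Proof of Theorem C

Besides Menger's theorem, we use two classical results.

- Every 4-edge-connected graph has an orientation in which every nonempty proper vertex set is entered by at least two arcs (Nash-Williams [NW]).
- In such an orientation, for every vertex $r$ there are two arc-disjoint spanning trees directed away from $r$ (Edmonds [Ed]).

The next lemma is a weighted form of Jaeger's argument [Ja] that two edge-disjoint spanning trees yield a spanning closed trail.

**Lemma 5.** *Let $Q$ be a 4-edge-connected graph with at least two vertices, and let $r$ be a vertex carrying no loop. Let $w$ be real edge weights that are nonnegative on all edges not incident with $r$. Then some closed trail through $r$ has weight at least $w(Q)/2$.*

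*Proof.* Take an orientation as above. Divide the set $N$ of negative edges into the set $N^+$ leaving $r$ and the set $N^-$ entering $r$. Reversing all arcs if necessary, assume $w(N^+)\ge w(N)/2$.

Trees directed away from $r$ use no arc entering $r$. Hence $Q'=Q-N^-$ has edge-disjoint spanning trees $T_1,T_2$. Choose $J_i\subseteq T_i$ with the same odd-degree vertices as $Q'$, by pairing these vertices and adding the connecting tree paths modulo two.

The graph $C_i=Q'-J_i$ has even degrees and contains $T_{3-i}$, so it is a closed trail through all vertices. Since $J_1\cap J_2=\emptyset$, every nonnegative edge lies in $C_1$ or $C_2$. Therefore
$$
w(C_1)+w(C_2)\ge w(Q-N)+2w(N^+)\ge w(Q).\qquad∎
$$

We now prove Theorem C. The argument refines the symmetrisation method of [Fr, BKKM]: we rearrange onto several intervals, whose number at each level is determined by a minimum cut.

By approximation, it suffices to prove
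$$\int_Hu'^2\ge\frac{\pi^2}{\ell^2}\int_Hu^2$$
for continuous piecewise linear $u$ that vanish on $D$, are positive elsewhere, and have no zero slope. Let $M=\max u$. Call $t\in(0,M)$ *regular* if it is not the value of $u$ at a vertex or breakpoint. Let $\kappa(t)$ be the maximum number of edge-disjoint paths from $\{u\ge t\}$ to $D$. This function is nonincreasing and at most $|D|$.

**Step 1.** *For regular $t$, there is a subgraph $U$ containing $\{u\ge t\}$ and $\kappa(t)$ such paths, with*
$$
|U|\le\kappa(t)\,\ell/2.\tag{5}
$$

Subdivide at the breakpoints and at $u^{-1}(t)$, and take $\kappa(t)$ edge-disjoint paths. By Menger's theorem there is a vertex set $S$, disjoint from $D$ and containing all vertices with $u\ge t$, that is left by exactly $\kappa(t)$ edges.

Each path uses exactly one of these edges. Call the part of the path from that edge onwards its *exit path*. It does not return to $S$. Let $U$ be the union of the induced subgraph $H[S]$ and all exit paths.

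Let $H'$ be a component of $H[S]$, and let $U'$ be its union with its $\kappa'$ exit paths. It suffices to show $|U'|\le\kappa'\ell/2$.

If all vertices of $H'$ have degree two in $H$, then $\kappa'=2$ and $U'$ is a trail with ends in $D$. The bound follows.

Otherwise, replace each exit path of $H'$ by one edge of the same length ending at a new vertex $r$. Suppress the degree-two vertices other than $r$, and call the result $Q$. It has no loop at $r$, and $\deg r=\kappa'$.

Every vertex $v\ne r$ of $Q$ has four edge-disjoint paths to $D$ in $H$. Stopping them when they first leave $H'$ gives four edge-disjoint paths to $r$ in $Q$. Thus $Q$ is 4-edge-connected.

Put $w(e)=|e|-\ell/2$ for edges at $r$, and $w(e)=|e|$ for the other edges. A closed trail through $r$ splits at $r$ into pieces, each using two edges at $r$. Each piece corresponds to a trail in $H$ with ends in $D$, so its weight is nonpositive. Lemma 5 now gives
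$$|U'|-\kappa'\ell/2=w(Q)\le0.$$
This proves (5).

**Step 2: rearrangement.** For regular $t$, list the values of $1/|u'|$ at the points of $u^{-1}(t)$ in increasing order as $\sigma_1(t)\le\sigma_2(t)\le\cdots$. For $1\le i\le\max\kappa$ put
$$
t_i=\sup\{t:\kappa(t)\ge i\},\qquad h_i(t)=\int_0^t\sigma_i(\tau)\,d\tau\quad(0\le t\le t_i).
$$
The $\kappa(t)$ paths meet each regular level $\tau<t$ in at least $\kappa(t)$ distinct points. Hence $h_i$ is well defined. By the coarea formula, the parts of these paths below level $t$ have total length at least $\sum_{i\le\kappa(t)}h_i(t)$. So (5) gives
$$
|\{u>t\}|\le\sum_{i\le\kappa(t)}\bigl(\ell/2-h_i(t)\bigr).\tag{6}
$$

Each $h_i$ is piecewise linear and strictly increasing. Extend its inverse to $[0,\infty)$ by the constant $t_i$, and let $f_i$ be the restriction of this function to $[0,\ell/2]$. Then $f_i(0)=0$, and
$$|\{f_i>t\}|=(\ell/2-h_i(t))_+\qquad(t<t_i).$$
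By (6), $|\{u>t\}|\le\sum_i|\{f_i>t\}|$ for almost every $t$. Consequently $\int_Hu^2\le\sum_i\int f_i^2$.

The coarea formula and the Dirichlet–Neumann Poincaré inequality on $[0,\ell/2]$ now give
$$
\int_Hu'^2\ge\sum_i\int_0^{t_i}\frac{dt}{\sigma_i(t)}
\ge\sum_i\int_0^{\ell/2}f_i'^2
\ge\frac{\pi^2}{\ell^2}\sum_i\int_0^{\ell/2}f_i^2
\ge\frac{\pi^2}{\ell^2}\int_Hu^2.\qquad∎
$$

## 5. Proof of Theorem A(b) and (c)

**Part (b).** Take $\lambda>\mathcal L^D_k$ and cells as in Lemma 1. The sets $X=V\cap H$, as $H$ ranges over the cells, are pairwise disjoint. Each nonempty one induces a connected subgraph of $\Gamma$. So for at least $k-b$ cells, $X$ violates one of (O1)–(O3). Consider such a cell $H$.

If (O1) fails, $H$ is benign. If (O2) fails, Lemma 2(b) applies. In either case Lemma 2 and (S3) show that $H$ contains a cluster with $\mu_2\le\lambda$.

Suppose (O3) fails. Then at least four edges of $H$ leave each nonempty $Y\subseteq X$ with $Y\ne V$. If $X=V$, the number of edges of $H$ leaving $V$ is the number of ports. This is twice the number of edges of $\Gamma$ that meet $Z$.

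Hence Menger's theorem verifies the hypothesis of Theorem C, unless $X=V$ and $H$ has exactly two ports. Outside that case, Theorem C and (S3) again give a cluster in $H$ with $\mu_2\le\lambda$.

In the exceptional case, $\Gamma$ is 4-edge-connected and the other $k-1$ cells are consecutive intervals on one edge. Apply Lemma 3 to $H$. If both ports lay in one branch, the bridge attaching that branch would be a bridge of $G$. So $H$ splits between its two ports. All $k$ cells then form a chain with $C_0=C_k=H$, and (T) gives $\mathcal L^N_k<\lambda$.

In every case $\mathcal L^N_{k-b}\le\lambda$. Let $\lambda\downarrow\mathcal L^D_k$. ∎

**Part (c).** We use a decomposition into trails, as in [HKMP, Theorem 5.3]. By Euler's theorem, $G$ is an edge-disjoint union of $o/2$ trails, of lengths $\ell_i$. Cut these open to disjoint intervals, and put $\lambda=\mu_k(G)$. By (S1), the intervals together have at least $k$ Neumann eigenvalues in $[0,\lambda]$. Thus
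$$
k\le\frac o2+\sum_i\left\lfloor\frac{\ell_i\sqrt\lambda}{\pi}\right\rfloor .
$$
By (S3), $\mathcal L^N_{k-o/2}\le\lambda$. The remaining inequality is (S1). ∎

## 6. Proof of Theorem D

### Part (a)

If $\beta=0$, give one edge length $1$ and make the total length less than $3/2$. Then $\mathcal L^N_1\le\pi^2<\mathcal L^D_3$ by (S2).

Now let $\beta\ge1$. We construct lengths for which
$$
\mathcal L^N_{2\beta-1}\le\pi^2<\mu_{\beta+1}(G).\tag{7}
$$
By (S1), this proves the assertion with $k=2\beta-1$.

Choose a vertex $r$ on a cycle and a depth-first spanning tree $T$ rooted at $r$. Each of the $\beta$ non-tree edges is a loop or joins a vertex to an ancestor. Since $r$ lies on a cycle, some non-tree edge $e_0$ is incident with $r$.

Write $d(v)$ for the depth of $v$. For a non-tree edge $e$, let $d(e)$ be the smaller depth of its ends, and let $P_e$ be the tree path between them. For small $\delta>0$ assign these lengths:

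- $\delta^{d(v)}$ to the edge joining $v\ne r$ to its parent;
- $3/2$ to $e_0$;
- $2-\delta^{d(e)+1/2}$ to every other non-tree edge $e$.

Then $|T|=O(\delta)$ and $|P_e|=O(\delta^{d(e)+1})$.

*The first inequality in (7).* The sum modulo two of the cycles $e\cup P_e$ is a subgraph $S$ with even degrees that contains all non-tree edges. Let $K$ be a component of $S$ containing $j\ge1$ non-tree edges, and let $v$ be a vertex of $K$ of least depth.

If $v\ne r$, the edge from $v$ to its parent is not in $S$. Together with an Euler tour of $K$, it forms a trail of length at least
$$
2j-j\delta^{d(v)+1/2}+\delta^{d(v)}\ge2j.
$$
If $v=r$, then $K$ contains $e_0$, and its Euler tour has length at least $2j-1$. These trails are edge-disjoint, so (S3) gives $2\beta-1$ clusters with $\mu_2=\pi^2$.

*The second inequality in (7).* For a non-tree edge $e\ne e_0$, let $\gamma_e$ be the closed walk around $e\cup P_e$. Let $\gamma_{e_0}$ consist of $e_0$ and a return walk in $T$ that traverses every tree edge once or twice.

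Parametrise these walks with speed $1$ outside $T$ and speed $1/(2\beta)$ on $T$. For small $\delta$, all their periods are less than $2$.

For $f\in H^1(G)$ put $g_e=f\circ\gamma_e$. Each tree edge is traversed at least once and at most $\beta+1\le2\beta$ times in total. Hence
$$
\sum_e\int g_e'^2\le\int_Gf'^2,\qquad \sum_e\int g_e^2\ge\int_Gf^2.
$$
Impose the $\beta$ linear conditions $\int g_e=0$. Wirtinger's inequality then gives $\int_Gf'^2\ge c\int_Gf^2$ for a constant $c>\pi^2$. Min–max proves (7). ∎

### Part (b)

Monotonicity of $\mathcal L^N_k$ gives the following criterion. If $k\ge2$ and some edge lengths satisfy
$$
\mathcal L^D_k\le\pi^2<\mathcal L^N_{j+1},\tag{8}
$$
then $s^*\ge k-j$.

Give one edge length $2$ and make the total length less than $3$. By (S2), condition (8) holds with $k=j=2$. ∎

### A construction for parts (c) and (d)

Here we allow vertices of degree two. Let $W$ be a nonempty set of vertices of degree at least two such that $\Gamma[W]$ is connected. Suppose $\Gamma-W$ has $m\ge2$ components. Let $R_i$ be the $i$-th component together with the edges joining it to $W$. We call these edges *legs*, and detach their ends at $W$ from each other.

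**Lemma 6.** *Suppose each $R_i$ has edge lengths for which*
$$
\lambda_1(R_i)<\pi^2<\mathcal L^N_1(R_i),\tag{9}
$$
*with Dirichlet conditions at the ends of the legs. Then*
$$
s^*(\Gamma)\ge m+|W|-1-\sum_{w\in W}\left\lfloor\frac{\deg w}{2}\right\rfloor.
$$

*Proof.* Choose $0<\tau\le1/4$ so that shortening all legs by $\tau$ keeps $\lambda_1(R_i)<\pi^2$. Take a spanning tree of $\Gamma[W]$ with root $w_0$.

Working towards the root, choose numbers $\tau_w\in(0,\tau]$. For $w\ne w_0$, define $a_w\in(1/2,1)$ by
$$
\cot(\pi a_w)+(\deg w-1)\cot(\pi\tau_w)=0.
$$
At each step take $\tau_w$ so small that $a_{w'}+\tau_w<1$ for every child $w'$ of $w$. Give the tree edge $ww'$ length $a_{w'}+\tau_w$. Give the other edges of $\Gamma[W]$ length $1/2$.

At each $w\ne w_0$, take the star with an arm of length $a_w$ towards the parent and all other arms of length $\tau_w$. On an arm of length $a$, consider $\sin(\pi y)/\sin(\pi a)$, where $y$ is the distance from the tip. These functions form a positive Dirichlet eigenfunction of the star, so its first eigenvalue is $\pi^2$. The stars and the shortened $R_i$ are edge-disjoint. Hence $\mathcal L^D_{m+|W|-1}\le\pi^2$.

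Put $j=\sum_{w\in W}\lfloor\deg w/2\rfloor$. In any partition, at most $j$ clusters contain two edge-ends at a common vertex of $W$. Every other cluster lies in one $R_i$, or is an interval within one edge of $\Gamma[W]$. Those edges have length less than $1$, so (9) gives $\mathcal L^N_{j+1}>\pi^2$. Now apply (8). ∎

### Part (c)

Let $\Gamma$ be a tree, subdivided once if it is a single edge. Let $W$ be the set of its non-leaves. Pendant edges of length $2/3$ satisfy (9). Since $\sum_{w\in W}\deg w=2(|W|-1)+n_1$, we have
$$
\sum_{w\in W}\left\lfloor\frac{\deg w}2\right\rfloor=|W|-1+n_1-\frac o2.
$$
Lemma 6 gives $s^*\ge o/2$, and Theorem A gives equality.

Now fix a triple $(\beta,\nu,n_1)$ that occurs, and put $n=\nu+n_1$. If $n=1$, use part (b) and Theorem A.

If $n\ge2$, take a tree with $n$ leaves and a nonempty set $W$ of other vertices, all of degree two or three. Distribute $\beta$ loops among $\nu$ of the leaves, at least one at each. The resulting graph has the required parameters.

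Give the pendant edges of the tree length $2/3$, and give the loops total length less than $1/3$. The first inequality in (9) follows by extending the eigenfunction of the pendant edge by a constant on the loops. The second follows from (S2). Lemma 6 gives $s^*\ge n-1$, and Theorem A gives equality. ∎

### Part (d)

Bondy and Simonovits [BS] constructed 3-connected cubic graphs whose longest cycles contain an arbitrarily small proportion of the vertices. Choose such a graph $\Gamma_0$ and a vertex $v$ so that every cycle has at most one twelfth as many edges as $X=\Gamma_0-v$.

Put $\eta=10^{-3}$. Make $X$ equilateral with total length $6\eta$. Form $R$ by attaching a leg of length $a=\frac12-\eta$ at each of the three neighbours of $v$. We verify (9) for $R$.

Take the test function equal to $1$ on $X$ and to $\sin(\pi y/(2a))$ on each leg, where $y$ is the distance from the tip. It gives
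$$
\lambda_1(R)\le\frac{\pi^2}{(1-2\eta)(1+6\eta)}<\pi^2.
$$

Since all degrees are at most three, a trail from one leg to another is a path. Its part in $X$ closes up to a cycle through $v$, and so has length at most $\eta/2$.

Let $Y$ be any cluster in $R$. To bound $\mu_2(Y)$ from below, we may assume by (S1) that $Y$ is a tree. If $Y$ has positive length in at most one leg, then $|Y|\le\frac12+5\eta$ and (S2) applies.

Otherwise $Y$ contains segments of two or three legs. There is a point $z$ of $Y$, lying over $X$, from which the paths to the tips of these segments are edge-disjoint. Each such path has length at most $a+\eta/2=(1-\eta)/2$. The part of $Y$ over $X$ is connected and has length at most $6\eta$. Hence every $f\in H^1(Y)$ with $f(z)=0$ satisfies
$$
\int_Yf^2\le\left(\frac{(1-\eta)^2}{\pi^2}+36\eta^2\right)\int_Yf'^2\le\frac{0.999}{\pi^2}\int_Yf'^2.
$$
Thus $\mu_2(Y)\ge\pi^2/0.999$, which proves (9).

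Finally, take the prism over a cycle of length $2m$, with $m\ge2$. Replace every second vertex of one of its two base cycles by a copy of $X$. Each replacement is the standard composition of two 3-edge-connected cubic graphs along a 3-edge cut, so the result is cubic and 3-edge-connected.

The remaining $3m$ vertices of the prism form a connected set $W$. Lemma 6 gives $s^*\ge m-1$. ∎

The graph $R$ also shows that "four" cannot be replaced by "three" in Theorem C. Its trails between Dirichlet vertices have length less than $1$, while $\lambda_1(R)<\pi^2$.
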